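\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\dot{\mathsf E}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dr}{\partial}
\newcommand{\pom}{\partial\Omega}
\newcommand{\dhalf}{D_t^{1/2}}
\newcommand{\Nt}{\widetilde N}
\newcommand{\1}{\mathbf 1}
\newcommand{\Lp}{\dot L^p_{1,1/2}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
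\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A short proof of parabolic $L^p$ regularity]{A short proof of the $L^p$ regularity theorem for parabolic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dindo\v{s}, Li and Pipher proved that the $L^p$ Regularity problem for $-\dr_t+\divg(A\nabla\cdot)$ on a Lipschitz cylinder is solvable, in the range dual to that of the adjoint Dirichlet problem, whenever $A$ satisfies a Carleson condition of arbitrary size. We give a short proof of this theorem, for bounded and unbounded cylinders.

The boundary datum is extended by an explicit formula. The extension solves the equation up to an error controlled by a Littlewood--Paley square function, and a duality argument removes this error. No earlier $L^p$ solvability or perturbation theorem is used.
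\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Dindo\v{s}, Li and Pipher \cite{DLP}. That theorem concerns the operator and its adjoint
\begin{equation}\label{E:pde}
\LL=-\dr_t+\divg(A\nabla\cdot),\qquad \LL^*=\dr_t+\divg(A^T\nabla\cdot)
\end{equation}
on a cylinder $\Omega=\OO\times\R$ over a Lipschitz domain $\OO\subset\R^n$. The matrix $A(X,t)$ is real, measurable and not necessarily symmetric, and
\begin{equation}\label{E:ell}
A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A|\le\Lambda .
\end{equation}
Let $\delta$ be the distance to $\pom$, and let $B_\rho(Z)$ be the parabolic ball about $Z=(X,t)$. In \cite{DLP} one of the following is assumed.
\begin{enumerate}
\item The function $\delta|\nabla A|^2+\delta^3|\dr_tA|^2$ is the density of a Carleson measure, and $\delta|\nabla A|+\delta^2|\dr_tA|$ is bounded.
\item The function $\delta(Z)^{-1}\big(\osc_{B_{\delta(Z)/2}(Z)}A\big)^2$ is the density of a Carleson measure.
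\end{enumerate}
We use only a common consequence of the two:
\begin{equation}\label{E:carl}
\frac{\alpha^2}{\delta}\,dX\,dt\ \text{ is Carleson, where }\ \alpha(Z)^2=\inf_{A_0\text{ constant}}\fint_{B_{\delta(Z)/2}(Z)}|A-A_0|^2 .
\end{equation}
It follows from (2) trivially, and from (1) by Poincar\'e's inequality and Fubini's theorem.

For elliptic operators of this type, the Dirichlet problem was solved by Kenig and Pipher \cite{KP01}. The Regularity problem with large Carleson norm was solved by Dindo\v{s}, Hofmann and Pipher \cite{DHP} and by Mourgoglou, Poggi and Tolsa \cite{MPT}. Feneuil \cite{Fe} then found a short proof in the half-space, under the elliptic form of \eqref{E:carl}. It combines a change of variables with Carleson perturbation theory and a comparison with the harmonic extension of the datum.

For the parabolic Dirichlet problem see \cite{HL,DPP2} and the work of Rivera-Noriega cited in \cite{DPP2}. For the parabolic Regularity problem we know of no proof other than that of \cite{DLP}, which is the one quoted in the recent paper \cite{Di}. It reduces the question to block-form operators. For these it proves square function and nontangential estimates for $\nabla u$, with the help of a nonlocal equation for $\dhalf u$. It also relies on the perturbation theory of Ulmer \cite{Ul} and the dichotomy of Dindo\v{s} and Nystr\"om \cite{DN}, and it localizes solutions to treat bounded $\OO$.

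\subsection{Main result and methodology}

The problems $(R)_p$ for $\LL$ and $(D^*)_q$ for $\LL^*$ are those of \cite{DLP}; see Definition \ref{D:bvp}.

\begin{theorem}\label{MainT}
Let $\OO$ be the region above a Lipschitz graph, or a bounded Lipschitz domain with connected boundary. Let $A$ satisfy \eqref{E:ell} and either \textup{(1)} or \textup{(2)}, or merely \eqref{E:carl}. Then there is $p_0\in(1,\infty]$ such that, for $1<p<\infty$ and $p'=p/(p-1)$,
\[
(R)_p\text{ is solvable}\iff (D^*)_{p'}\text{ is solvable}\iff p<p_0 .
\]
\end{theorem}

\begin{remark}
Connectedness of $\dr\OO$ is left implicit in \cite{DLP}, and it is necessary. Otherwise let $f=\vartheta(t/T)$ on one component of $\pom$ and $f=0$ on the others, where $\vartheta\in C_0^\infty(\R)$ equals $1$ on $[0,1]$. Then $\|f\|_{\Lp}\approx T^{1/p-1/2}$. But $\int_\OO|\nabla u|\,dX\gtrsim1$ for $0<t<T$, so $\|\Nt(\nabla u)\|_p\gtrsim T^{1/p}$ for large $T$.
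\end{remark}

The substance of the theorem is the implication $(D^*)_{p'}\Rightarrow(R)_p$. To describe the proof, take $\OO=\{(x,r):r>0\}$ and suppose that $A=(a_{ij})$ is smooth at the scale $r$. Let $P$ be the mollification of the datum $f$ at that scale, and put
\[
F=\dr_r\Big(rP+\tfrac12r^2V\Big),\qquad V=-\frac1{a_{nn}}\sum_{i<n}a_{ni}\dr_iP .
\]
The choice of $V$ cancels the normal component of $A\nabla F$ to leading order. The tangential components are harmless, by one integration by parts. Since $F$ is an exact $r$-derivative, so is $\dr_tF$, and its primitive has the size of a square function. Thus $\LL F$ is the divergence of a field in a tent space. The half derivative in time appears only in a Littlewood--Paley estimate for $f$.

We then estimate $u-F$ by duality against a solution $v$ of an inhomogeneous adjoint problem. The maximum principle bounds $v$ by a single solution of the Dirichlet problem, and one integration by parts bounds its square function. For bounded $\OO$ we localize the datum and leave the solution alone.

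The formula for $F$ is the main new ingredient. The other ideas have the following sources.
\begin{itemize}
\item The duality scheme is that of Kenig and Pipher \cite{KP95}, as used in \cite{DHP,MPT,Fe,DLP}. Comparison of $u$ with a convenient extension of $f$ is central in \cite{MPT,Fe}, and \cite{Fe} is the closest earlier argument.
\item The integration by parts in Lemma \ref{L:Dahl} comes from Dahlberg's bilinear estimate \cite{Da}.
\item The weight in Section \ref{S:SN} modifies the weight $r/a_{nn}$ of \cite{KP01}. It uses an average over many scales as in \cite{Fe}, and cutoffs as in \cite{DFM}.
\item The smoothing of $A$ goes back to \cite{DPP}, and Lemma \ref{L:gl} is a standard tent space argument, cf.\ \cite{CMS}.
\end{itemize}

Two further facts fix the range of $p$: $(D^*)_q$ holds for large $q$, and $(R)_p$ implies $(D^*)_{p'}$. They are known, and \cite{DLP} takes them from \cite{DPP2} and \cite{DD}. Those papers are written for bounded $\OO$, so Appendix \ref{APP} gives proofs that cover both cases. A reader content to quote them can omit the appendix.

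\section{Formulation of the Regularity problem}

\subsection{Notation}

Balls $B_\rho(Z)$ refer to the metric $d((X,t),(Y,s))=(|X-Y|^2+|t-s|)^{1/2}$. For $z\in\pom$ let $\Delta_\rho(z)=B_\rho(z)\cap\pom$. Surface measure $\sigma$ is doubling and $\sigma(\Delta_\rho)\lesssim\rho^{n+1}$, with comparability when $\rho\lesssim\diam\OO$. We write $M$ for the Hardy--Littlewood maximal operator on $\pom$ and $\|\cdot\|_p$ for the norm of $L^p(\pom)$.

A measure is \emph{Carleson} if it gives each $B_\rho(z)\cap\Omega$ mass at most $C\rho^{n+1}$. We write $\kappa\in CM$ if $\kappa\ge0$ is bounded and $\kappa^2\delta^{-1}dX\,dt$ is Carleson. With $\Gamma(z)=\{Z\in\Omega:d(Z,z)<(1+a)\delta(Z)\}$, set
\[
NG(z)=\sup_{\Gamma(z)}|G|,\qquad \Nt G(z)=\sup_{Z\in\Gamma(z)}\Big(\fint_{B_{\delta(Z)/2}(Z)}|G|^2\Big)^{1/2}.
\]
Different apertures give comparable $L^p$ norms. We take $a=1$ in $\Nt$ and a fixed large $a$ in $N$.

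The space $\Lp$ has the seminorm $\|f\|_{\Lp}=\|\nabla_Tf\|_p+\|\dhalf f\|_p$, where $\nabla_T$ is the tangential spatial gradient. On $\R^{n-1}\times\R$, let $\|(\xi,\tau)\|$ be the positive root $\rho$ of $|\xi|^2\rho^{-2}+\tau^2\rho^{-4}=1$, and let $\D$ be the multiplier with this symbol. Then $\|\D f\|_p\approx\|f\|_{\Lp}$ for $1<p<\infty$ \cite[\S2]{DD}.

\subsection{Energy solutions}

Let $\E$ consist of the functions with $\nabla u,\dhalf u\in L^2(\Omega)$. Let $\cT$ be its trace space and $\E_0$ the subspace with zero trace. For a flat boundary, $f\in\cT$ means $\int\|(\xi,\tau)\||\hat f|^2<\infty$. The space $C_0^\infty(\Omega)$ is dense in $\E_0$, and Hardy's inequality $\|v/\delta\|_{L^2}\lesssim\|\nabla v\|_{L^2}$ holds on $\E_0$. With $H_t$ the Hilbert transform in time, put
\[
\fa(u,v)=\iint_\Omega A\nabla u\cdot\nabla v+H_t\dhalf u\,\dhalf v .
\]
The second term is antisymmetric. It equals $\iint(\dr_tu)v$ for smooth $u$ and compactly supported $v$.

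The Lax--Milgram argument of \cite{AEN} gives a unique solution of each of the following problems, where $\psi$ ranges over $\E_0$.
\begin{itemize}
\item For $f\in\cT$: $u\in\E$ has trace $f$ and $\fa(u,\psi)=0$.
\item For $g\in\cT$: $U_g\in\E$ has trace $g$ and $\fa(\psi,U_g)=0$.
\item For bounded $h$ with compact support in $\Omega$: $v\in\E_0$ and $\fa(\psi,v)=\iint h\psi$. We then write $-\LL^*v=h$.
\end{itemize}

\subsection{The boundary value problems}

\begin{definition}\label{D:bvp}
We say that $(R)_p$ is solvable if $\|\Nt(\nabla u)\|_p\lesssim\|f\|_{\Lp}$ for all $f\in\Lp\cap\cT$. We say that $(D^*)_q$ is solvable if $\|\Nt U_g\|_q\lesssim\|g\|_q$ for all $g\in L^q\cap\cT$.
\end{definition}

In $(D^*)_q$ one may replace $\Nt$ by $N$, by local boundedness. By density and the maximum principle, it is enough to test nonnegative Lipschitz $g$ with compact support.

\section{Preliminaries}

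\subsection{Basic parabolic results}

The following classical facts need only \eqref{E:ell}; see \cite{Mo,Ar,LSU}. They hold for $\LL^*$ with time reversed.

\begin{lemma}\label{L:DGNM}
\textup{(a)} If $|\LL u|\le H$ in $B_{2\rho}$, then
\[
\sup_{B_\rho}|u|+\rho\Big(\fint_{B_\rho}|\nabla u|^2\Big)^{1/2}\lesssim\fint_{B_{2\rho}}|u|+\rho^2H,
\]
and likewise for cubes. A nonnegative subsolution satisfies $\sup_{B_\rho}u\le C_\varepsilon(\fint_{B_{2\rho}}u^\varepsilon)^{1/\varepsilon}$ for every $\varepsilon>0$.

\textup{(b)} If $u\ge0$ and $\LL u=0$ in $B_{2\rho}$, then $u(X,t)\lesssim u(Y,s)$ for points of $B_\rho$ with $s-t\gtrsim\rho^2$.

\textup{(c)} There is $\beta>0$ such that, for every $\rho>0$, a solution $0\le u\le1$ in $\Omega$ with zero trace on $\Delta_\rho(z)$ satisfies $u(Z)\lesssim(d(Z,z)/\rho)^\beta$.

\textup{(d)} For Lipschitz data with compact support, the energy solution is the usual weak solution of the initial-boundary value problem, vanishing at all times before the support. It is continuous on $\overline\Omega$, and by the Gaussian bounds it is $O((1+|X|+|t|^{1/2})^{-n})$.
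\end{lemma}

We use the maximum principle in this form:
\begin{equation}\label{E:MP}
\begin{gathered}
\text{if $y\in\E$ has trace $\le0$, $-\LL^*y=h$, and $y\le0$ where $h\ne0$,}\\
\text{then $y\le0$ in $\Omega$.}
\end{gathered}
\end{equation}
To see this, test the equation with $y^+\in\E_0$. The time term vanishes: this is clear for functions of $t$ in $\R+C_0^\infty(\R)$, and follows in general by approximation in $\dot H^{1/2}(\R)$. Hence $\nabla y^+=0$.

\subsection{Whitney cubes and charts}

Tile $\Omega$ by cubes $W=W'\times I$, where $W'$ belongs to a Whitney decomposition of $\OO$, has side $\ell_W$, and $|I|=\ell_W^2$. Take the decomposition so fine that, for $Z\in W$, the ball $B_{\delta(Z)/2}(Z)$ contains the double of every cube whose double meets $W$.

Let $\Delta_W$ be the surface ball of radius $K\ell_W$ about a boundary point nearest to $W$. Let $\varphi_W$ be a standard smooth bump with $\1_{\Delta_W}\le\varphi_W\le\1_{2\Delta_W}$. By \eqref{E:MP} and Lemma \ref{L:DGNM}(c), applied to $1-U_{\varphi_W}$, we can fix $K$ so large that
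\begin{equation}\label{E:barrier}
U_{\varphi_W}\ge0\ \text{ in }\Omega,\qquad U_{\varphi_W}\ge\tfrac12\ \text{ on }W .
\end{equation}

Where $\OO$ is the region above the graph of $\phi$, we use the chart of Dahlberg, Kenig, Ne\v{c}as and Stein,
\[
\Psi(x,r)=\big(x,\,c_0r+\phi_r(x)\big),\qquad x\in\R^{n-1},\ r>0 .
\]
Here $\phi_r$ is the mollification of $\phi$ at scale $r$, and $c_0$ is so large that $\Psi$ is bi-Lipschitz and $J=\det D\Psi\approx1$. A graph domain has one chart. If $\OO$ is bounded, we dilate it and use finitely many charts. Each is valid for $|x|,r<K_1$, with $K_1$ as large as we need, and the images of $\{|x|<1/2,\ r=0\}$ cover $\dr\OO$.

In a chart we keep the same names for functions, and write $A$ for the elliptic matrix $J(D\Psi)^{-1}(A\circ\Psi)(D\Psi)^{-T}$. Then $\delta\approx r$, $\dr_n=\dr_r$, and
\[
\fa(u,v)=\iint J(\dr_tu)v+A\nabla u\cdot\nabla v .
\]
Let $|\dr^{(j)}G|$ be the sum of all $|\dr_{x,r}^\beta\dr_t^kG|$ with $|\beta|+2k=j$.

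\begin{lemma}\label{L:B}
In each chart there are a smooth, bounded, uniformly elliptic matrix $B=(b_{ij})$ and a function $\kappa\in CM$ such that
\[
|A-B|+r^j|\dr^{(j)}B|+r^j|\dr^{(j)}J|\le\kappa,\qquad j=1,2,3 .
\]
\end{lemma}

\begin{proof}
In $\Omega$, let $A_W$ be the mean of $A$ on $W$. Put $B_0=\sum\chi_WA_W$, where $\{\chi_W\}$ is a standard partition of unity with $\supp\chi_W\subset2W$. At $Z\in W$, the means that enter this sum differ from $A_W$ by $O(\alpha(Z))$. So $\delta^j|\dr^{(j)}B_0|\lesssim\alpha$ and $|A-B_0|\lesssim|A-A_W|+\alpha$ on $W$. Since $\fint_W|A-A_W|^2\lesssim\inf_W\alpha^2$, these functions are in $CM$ by \eqref{E:carl}.

For $j\ge1$, the entries of $r^j\nabla^jD\Psi$ are convolutions of the bounded function $\nabla\phi$ with dilates of test functions of mean zero. Hence they are in $CM$ \cite[Ch.~IV]{St}. Pull back $B_0$ in the same way as $A$, and apply the chain rule.
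\end{proof}

\subsection{Two real analysis lemmas}

We work in a chart. Let $\cD$ be the family of parabolic dyadic cubes $Q\subset\R^{n-1}\times\R$, of side $\ell(Q)$ in $x$ and $\ell(Q)^2$ in $t$. If $\OO$ is bounded, we keep only the cubes with $\ell(Q)\le1$ that lie in $[-1,1)^{n-1}\times\R$. Let $Q^+$ be the part of the half-space above $Q$ with $\ell(Q)/2<r\le\ell(Q)$, and let $\cK=\bigcup_{Q\in\cD}Q^+$. Define
\[
\cA G(z)=\Big(\sum_{z\in Q\in\cD}\frac1{|Q|}\iint_{Q^+}\frac{|G|^2}{r}\Big)^{1/2}.
\]
Fubini's theorem and the Cauchy--Schwarz and H\"older inequalities give
\begin{equation}\label{E:tent}
\iint_{\cK}\frac{|G_1G_2|}{r}\le\|\cA G_1\|_p\|\cA G_2\|_{p'} .
\end{equation}
We write $\|Sv\|_q$ for the sum over the charts of $\|\cA(r\nabla v)\|_q$.

\begin{lemma}\label{L:gl}
Let $H\ge0$ be a function on the boundary. Suppose that for all $Q_0\in\cD$ and all nonempty $E\subset Q_0$,
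\begin{equation}\label{E:saw}
\sum_{Q\subset Q_0,\ Q\cap E\ne\emptyset}\ \iint_{Q^+}\frac{|G|^2}{r}\le|Q_0|\sup_EH^2 .
\end{equation}
Then $\|\cA G\|_q\lesssim\|H\|_q$ for $1<q<\infty$. In particular, for $\kappa\in CM$ and any $G$,
\begin{equation}\label{E:CE}
\|\cA(\kappa G)\|_q\lesssim\|NG\|_q .
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $G$ is bounded and supported in finitely many $Q^+$. Put $a_Q=|Q|^{-1}\iint_{Q^+}|G|^2/r$. The set $\{\cA G>\nu\}$ is the disjoint union of the maximal cubes $Q_j$ with $\sum_{Q\supseteq Q_j}a_Q>\nu^2$.

Let $E_j=Q_j\cap\{\cA G>2\nu,\ H\le\gamma\nu\}$. By maximality, $\sum_{z\in Q\subset Q_j}a_Q>3\nu^2$ for $z\in E_j$. Integrating over $E_j$ and using \eqref{E:saw} gives $|E_j|\le\gamma^2|Q_j|$. Hence
\[
|\{\cA G>2\nu\}|\le\gamma^2|\{\cA G>\nu\}|+|\{H>\gamma\nu\}| .
\]
Integrate against $\nu^{q-1}d\nu$ and take $\gamma$ small. For \eqref{E:CE}, note that $\kappa G$ satisfies \eqref{E:saw} with $H=C\,NG$.
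\end{proof}

\begin{lemma}\label{L:Dahl}
Let $F$ be smooth, $c\in\R$, and $\psi\in C_0^\infty(\{r>0\})$. Then
\[
\Big|\iint A\nabla F\cdot\nabla\psi\Big|\lesssim\iint\Big(|(B\nabla F)_n-c|+r|\nabla^2F|+\kappa|\nabla F|\Big)|\nabla\psi| .
\]
\end{lemma}

\begin{proof}
Let $G=B\nabla F$. Then $|A\nabla F-G|+r|\nabla G|\lesssim r|\nabla^2F|+\kappa|\nabla F|$. We may subtract $c$ from $G_n$, because $\iint\dr_r\psi=0$. For $i<n$, integration by parts in $r$ and then in $x_i$ gives
\[
\iint G_i\dr_i\psi=-\iint r\,\dr_r(G_i\dr_i\psi)=\iint r\big(\dr_iG_i\,\dr_r\psi-\dr_rG_i\,\dr_i\psi\big).\qedhere
\]
\end{proof}

\section{Proof of the main result}

We deduce Theorem \ref{MainT} from three propositions, all stated under its hypotheses. The first is proved in Sections \ref{S:ext} and \ref{S:bdd}, the second in Section \ref{S:SN}, and the third in Appendix \ref{APP}.

\begin{proposition}\label{P:ext}
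Let $1<p<\infty$ and $f\in\Lp\cap\cT$. There is $F\in\E$, smooth in $\Omega$ and with trace $f$, such that
\begin{align}
\big\|N(|\nabla F|+\delta|\dr_tF|)\big\|_p&\lesssim\|f\|_{\Lp},\label{E:F1}\\
|\fa(F,v)|&\lesssim\|f\|_{\Lp}\big(\|Sv\|_{p'}+\|Nv\|_{p'}\big)\quad\text{for }v\in\E_0.\label{E:F2}
\end{align}
\end{proposition}

\begin{proposition}\label{P:SN}
Let $-\LL^*v=h$ with $v$ and $h$ bounded, and let $1<q<\infty$. Then
\[
\|Sv\|_q\lesssim\|Nv\|_q+\|\cC h\|_q,\qquad \cC h(z)=\sup_{\rho>0}\rho^{-n-1}\iint_{B_\rho(z)\cap\Omega}|h|\delta .
\]
\end{proposition}

\begin{proposition}\label{P:Dir}
\textup{(i)} $(D^*)_q$ is solvable for all large $q<\infty$.

\textup{(ii)} If $(R)_p$ is solvable, there is $s<p'$ such that $(D^*)_q$ is solvable for all $q>s$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{MainT}]
Assume $(D^*)_q$ with $q=p'$. Let $u$ be the energy solution with datum $f\in\Lp\cap\cT$. Take $F$ from Proposition \ref{P:ext}, and put $w=u-F\in\E_0$.

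\medskip
{\bf Step 1. Reduction to averages of $w$.} Let $a_W=\ell_W^{-1}\fint_W|w|$. Apply Lemma \ref{L:DGNM}(a) to $u$ minus a value of $F$ on $W$. This gives
\[
\Big(\fint_W|\nabla u|^2\Big)^{1/2}\lesssim\ell_W^{-1}\fint_{2W}|w|+\sup_{2W}\big(|\nabla F|+\delta|\dr_tF|\big).
\]
Each ball in the definition of $\Nt$ is covered by boundedly many Whitney cubes of comparable size, and so is each $2W$. Hence, if $K$ was taken large enough,
\[
\Nt(\nabla u)\lesssim\sup_Wa_W\1_{\Delta_W}+N(|\nabla F|+\delta|\dr_tF|).
\]
By \eqref{E:F1} and monotone convergence, it suffices to prove $\|T\|_p\lesssim\|f\|_{\Lp}$, where $T$ is the maximum of $a_W\1_{\Delta_W}$ over an arbitrary finite family of cubes.

\medskip
{\bf Step 2. Duality.} Write $T=\sum a_W\1_{E_W}$ with disjoint sets $E_W\subset\Delta_W$. Choose $\xi\ge0$ with $\|\xi\|_q=1$ and $\int T\xi=\|T\|_p$. Set
\[
c_W=\ell_W^{-n-1}\int_{E_W}\xi,\qquad h_W=\ell_W^{-2}\sgn(w)\1_W,
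\]
and $h=\sum c_Wh_W$, $g=\sum c_W\varphi_W$. Then $\iint hw=\|T\|_p$. For $\psi\ge0$ on $\pom$,
\[
\int g\psi\le\sum c_W\int_{2\Delta_W}\psi\lesssim\sum\int_{E_W}\xi\,M\psi\lesssim\|\psi\|_p ,
\]
so $\|g\|_q\lesssim1$. Also $\cC h\lesssim Mg$, because
\[
\iint_{B_\rho(z)}|h|\delta\lesssim\sum_{W\cap B_\rho(z)\ne\emptyset}c_W\ell_W^{n+1}\lesssim\int_{\Delta_{C\rho}(z)}g .
\]
Let $v\in\E_0$ solve $-\LL^*v=h$. Since $\fa(u,v)=0$,
\begin{equation}\label{E:dual}
\|T\|_p=\iint hw=\fa(w,v)=-\fa(F,v).
\end{equation}

\medskip
{\bf Step 3. Comparison with a Dirichlet solution.} We have $v=\sum c_Wv_W$, where $v_W\in\E_0$ solves $-\LL^*v_W=h_W$. Test this equation with $v_W$ and use Hardy's inequality. We get $\|v_W/\delta\|_{L^2}\lesssim\ell_W^{-1}|W|^{1/2}$, and so $\fint_{2W}v_W^2\lesssim1$. Lemma \ref{L:DGNM}(a) now gives $|v_W|\le C$ on $W$.

By \eqref{E:barrier}, the maximum principle \eqref{E:MP} applies to $\pm v_W-2CU_{\varphi_W}$. Thus $|v_W|\le2CU_{\varphi_W}$ in all of $\Omega$, and summing gives
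\[
|v|\lesssim U_g .
\]
In particular $v$ is bounded, and $(D^*)_q$ yields $\|Nv\|_q\lesssim\|g\|_q\lesssim1$. Then $\|Sv\|_q\lesssim1$ by Proposition \ref{P:SN}. Now \eqref{E:dual} and \eqref{E:F2} give $\|T\|_p\lesssim\|f\|_{\Lp}$. We have proved that $(D^*)_{p'}$ implies $(R)_p$.

\medskip
{\bf Step 4. The range of exponents.} The converse implication is contained in Proposition \ref{P:Dir}(ii). The set of $p$ for which the two problems are solvable is nonempty by (i). If it contains $p$, then by (ii) it contains $(1,s')$ for some $s'>p$. So it is an interval $(1,p_0)$.
\end{proof}

\section{An approximate solution with prescribed datum}\label{S:ext}

Here we prove Proposition \ref{P:ext} for a graph domain, working in its chart. Fix $\theta\in C_0^\infty(\R^{n-1}\times\R)$, even in $x$, supported in the unit ball and of integral $1$. Write $\theta_r(x,t)=r^{-n-1}\theta(x/r,t/r^2)$, and put
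\[
P(x,r,t)=\theta_r*f(x,t),\qquad \cR=|\dr_rP|+\sum_{j=2}^4r^{j-1}|\dr^{(j)}P|+\kappa|\nabla_xP| .
\]

\begin{lemma}\label{L:LP}
We have $\|\cA\cR\|_p+\|N\cR\|_p+\|N(\nabla_xP)\|_p\lesssim\|f\|_{\Lp}$. Moreover $\cR\in L^2$, and $P$ belongs to $\E$ and has trace $f$.
\end{lemma}

\begin{proof}
Since $N(\nabla_xP)\lesssim M(\nabla_xf)$, the term $\kappa|\nabla_xP|$ is handled by \eqref{E:CE}. Every other term of $\cR$ has the form $|r^{-1}\psi_r*f|$ with $\psi\in C_0^\infty$. It vanishes when $f$ is an affine function of $x$, so $\int\psi=\int x_i\psi=0$. Write
\[
r^{-1}\psi_r*f=k_r*\D f,\qquad k=\D^{-1}\psi .
\]
The kernel of $\D^{-1}$ is smooth away from the origin and parabolically homogeneous of degree $-n$. By Taylor's formula and the vanishing moments, $k$ and its first derivatives are $O((1+|x|+|t|^{1/2})^{-n-2})$. Also $\int k=0$, since $\hat\psi=O(\|(\xi,\tau)\|^2)$.

The boundary has homogeneous dimension $n+1$. So for such a kernel $N(k_r*G)\lesssim MG$, and the Littlewood--Paley theorem bounds the conical square function of $k_r*G$ in $L^p$ by $C\|G\|_p$. (This is the vector-valued Calder\'on--Zygmund theorem of \cite[Ch.~I]{St} for the parabolic metric.) That square function dominates $\cA(k_r*G)$. Taking $G=\D f$ proves the first assertion.

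By Plancherel's theorem, the squared $L^2$ norms of $\nabla_xP$, $\dhalf P$ and $r^{-1}\psi_r*f$ on the half-space are at most $C\int\|(\xi,\tau)\||\hat f|^2$. This is finite because $f\in\cT$. Finally, $P\to f$ in $L^2_{\rm loc}$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ext} for a graph domain]
Let $V=-b_{nn}^{-1}\sum_{i<n}b_{ni}\dr_iP$ and
\begin{equation}\label{E:defF}
F=\dr_r\Big(rP+\tfrac12r^2V\Big)=P+r\dr_rP+rV+\tfrac12r^2\dr_rV .
\end{equation}
By Lemma \ref{L:B} and the Leibniz rule, $r^j|\dr^{(j)}V|\lesssim\cR$ for $j=1,2,3$. Differentiating \eqref{E:defF} therefore gives
\begin{equation}\label{E:dF}
\nabla F=(\nabla_xP,V)+O(\cR),\qquad r|\nabla^2F|+r|\dr_tF|\lesssim\cR .
\end{equation}
Together with Lemma \ref{L:LP}, this proves \eqref{E:F1}.

The difference $F_1=F-P$ satisfies $|F_1|/r+|\nabla F_1|+r|\dr_tF_1|\lesssim|\nabla_xP|+\cR$, and the right side is in $L^2$. Since $|\tau|\le r^{-2}+r^2\tau^2$, also $\dhalf F_1\in L^2$. As $F_1/r\in L^2$, the trace of $F_1$ is zero. Thus $F\in\E$ has trace $f$.

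By \eqref{E:dF} and the choice of $V$,
\[
(B\nabla F)_n=\sum_{i<n}b_{ni}\dr_iP+b_{nn}V+O(\cR)=O(\cR).
\]
Also $\kappa|\nabla F|\lesssim\cR$. So for $\psi\in C_0^\infty(\{r>0\})$, Lemma \ref{L:Dahl} with $c=0$ bounds $|\iint A\nabla F\cdot\nabla\psi|$ by $C\iint\cR|\nabla\psi|$. For the time term, \eqref{E:defF} gives
\[
\iint J(\dr_tF)\psi=-\iint\big(r\dr_tP+\tfrac12r^2\dr_tV\big)\,\dr_r(J\psi),
\]
and the bracket is $O(\cR)$. Since $r|\dr_rJ|\le\kappa$, we obtain
\[
|\fa(F,\psi)|\lesssim\iint\frac{\cR\,\big(r|\nabla\psi|+\kappa|\psi|\big)}{r}.
\]
Both sides are continuous on $\E_0$, by Hardy's inequality and because $\cR\in L^2$. So the estimate holds with any $v\in\E_0$ in place of $\psi$. Now \eqref{E:F2} follows from \eqref{E:tent}, \eqref{E:CE} and Lemma \ref{L:LP}.
\end{proof}

\section{The $S<N$ estimate}\label{S:SN}

We work in a chart, and first repeat the construction of Section \ref{S:ext} to get an approximate solution comparable to $r$.

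\begin{lemma}\label{L:D}
After enlarging $\kappa\in CM$, there is a smooth function $D\approx r$ such that $|\nabla D|\lesssim1$, $(A\nabla D)_n=1+O(\kappa)$, and
\[
|\fa(D,\psi)|\lesssim\iint\kappa|\nabla\psi|\qquad\text{for }\psi\in C_0^\infty(\{r>0\}).
\]
\end{lemma}

\begin{proof}
Put
\[
m(x,r,t)=\frac1L\int_0^L\frac{J}{b_{nn}}(x,e^sr,t)\,ds,\qquad D=\frac1J\,\dr_r\Big(\tfrac12r^2m\Big)=\frac rJ\Big(m+\tfrac12r\dr_rm\Big).
\]
We have $m\approx1$ and $|r\dr_rm|\le C/L$, because $r\dr_r$ acts as $\dr_s$ under the integral. Fix $L$ so that $|r\dr_rm|\le m$. Then $D\approx r$.

Add to $\kappa$ the function $\int_0^L\kappa(x,e^sr,t)\,ds$, which is in $CM$. Then $|m-J/b_{nn}|+r^j|\dr^{(j)}m|\lesssim\kappa$ for $j=1,2,3$. It follows that
\[
\nabla D=b_{nn}^{-1}e_n+O(\kappa),\qquad r|\nabla^2D|\lesssim\kappa .
\]
So $(B\nabla D)_n$ and $(A\nabla D)_n$ are $1+O(\kappa)$. Lemma \ref{L:Dahl} with $c=1$ bounds the spatial part of $\fa(D,\psi)$. The time part equals $-\frac12\iint r^2\dr_tm\,\dr_r\psi$, and $r^2|\dr_tm|\lesssim\kappa$.
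\end{proof}

In this section we need the next lemma only for $\Phi(v)=v^2$. The appendix uses another $\Phi$.

\begin{lemma}\label{L:en}
Let $-\LL^*v=h$ with $v$ and $h$ bounded. Let $\Phi\in C^2(\R)$ with $\Phi''>0$, and put $\Theta=\Phi'(v)^2/\Phi''(v)$. Let $0\le\eta\le1$ be Lipschitz with compact support in $\{r>0\}$. Then
\begin{multline*}
c\iint r\eta^2\Phi''(v)|\nabla v|^2\le\iint\Phi(v)\,\dr_r(\eta^2)+C\iint\Big(\frac{\kappa^2\eta^2}{r}+r|\nabla\eta|^2\Big)\Theta\\
+C\iint\big(|\nabla_x\eta|+\kappa|\nabla\eta|+r|\dr_t\eta|\big)|\Phi(v)|+C\iint r\eta^2|h\,\Phi'(v)| ,
\end{multline*}
where $c,C>0$ do not depend on $v$, $h$, $\Phi$ or $\eta$.
\end{lemma}

\begin{proof}
Write $Y=\Phi(v)$. Testing the equation with $D\eta^2\Phi'(v)$, as Steklov averages allow, gives
\[
\iint D\eta^2\Phi''(v)A\nabla v\cdot\nabla v=-\fa(D\eta^2,Y)+\iint JhD\eta^2\Phi'(v).
\]
By the product rule,
\begin{multline*}
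\fa(D\eta^2,Y)=\fa(D,\eta^2Y)\\
+\iint\Big(JDY\dr_t(\eta^2)+DA\nabla(\eta^2)\cdot\nabla Y-YA\nabla D\cdot\nabla(\eta^2)\Big).
\end{multline*}
Lemma \ref{L:D} extends by density to $\psi=\eta^2Y$. It gives
\begin{gather*}
|\fa(D,\eta^2Y)|\lesssim\iint\kappa\big(\eta^2|\nabla Y|+|\nabla\eta||Y|\big),\\
A\nabla D\cdot\nabla(\eta^2)=\dr_r(\eta^2)+O(|\nabla_x\eta|+\kappa|\nabla\eta|).
\end{gather*}
The terms that contain $\nabla Y$ are at most
\[
C\iint(\kappa\eta+r|\nabla\eta|)\,\Theta^{1/2}\,\eta\,\Phi''(v)^{1/2}|\nabla v| .
\]
Apply Young's inequality and absorb the gradient term on the left.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:SN}]
We check \eqref{E:saw} for $G=r\nabla v$ and $H=C(Nv+\cC h)$. Let $R=\ell(Q_0)$, and let $d_E(x,t)$ be the parabolic distance to $E$. Fix a Lipschitz function $0\le\chi\le1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For small $\varepsilon>0$ set
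\[
\eta=\chi\Big(\frac{d_E^2}{4nr^2}\Big)\chi\Big(\frac rR\Big)\chi\Big(\frac\varepsilon r\Big).
\]
Then $\eta=1$ on every $Q^+$ that occurs in \eqref{E:saw} and has $\ell(Q)\ge2\varepsilon$. The support of $\eta$ lies in the cones with vertices in $E$, so $|v|\le\sup_ENv$ there. It also lies in a ball of radius $CR$ about any point of $E$, so $\iint r\eta^2|h|\lesssim|Q_0|\sup_E\cC h$.

Since $|\nabla_xd_E^2|\le2d_E$ and $|\dr_td_E^2|\le1$, we have $r|\nabla\eta|+r^2|\dr_t\eta|\lesssim1$. These derivatives vanish unless $r$ is comparable to $d_E$, $R$ or $\varepsilon$. Integrating first in $r$, and using $\kappa\in CM$, we get
\[
\iint\Big(\frac{\kappa^2\eta^2}r+r|\nabla\eta|^2+|\nabla\eta|+r|\dr_t\eta|\Big)\lesssim|Q_0| .
\]
Lemma \ref{L:en} with $\Phi(v)=v^2$, for which $\Theta=2v^2$, now gives
\[
\iint r\eta^2|\nabla v|^2\lesssim|Q_0|\sup_E(Nv+\cC h)^2 .
\]
Let $\varepsilon\to0$ and apply Lemma \ref{L:gl}.
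\end{proof}

\section{Bounded Lipschitz cylinders}\label{S:bdd}

It remains to prove Proposition \ref{P:ext} for bounded $\OO$. We subtract a function of $t$ from the datum, so that what remains lies in $L^p$ and can be cut into pieces.

Let $\bar f(t)=\fint_{\dr\OO}f(\cdot,t)$ and $F_0=\vartheta*\bar f$, where $\vartheta\in C_0^\infty(\R)$ has integral $1$. Since $\dr\OO$ is connected, Poincar\'e's inequality gives $\|f-\bar f\|_p\lesssim\|\nabla_Tf\|_p$. The functions $(1-\hat\vartheta)|\tau|^{-1/2}$ and $\tau^j\hat\vartheta\,|\tau|^{-1/2}$, $j=1,2$, are Mikhlin multipliers. Applying them to $\dhalf\bar f$, we find
\begin{equation}\label{E:F0}
\|f-F_0\|_p+\|f-F_0\|_{\Lp}+\|F_0'\|_{L^p(\R)}+\|F_0''\|_{L^p(\R)}\lesssim\|f\|_{\Lp}.
\end{equation}

We also need some qualitative $L^2$ information. Let $u\in\E$ have trace $f$, and put $\bar u(t)=\fint_\OO u(\cdot,t)\in\dot H^{1/2}(\R)$. By the Poincar\'e and trace inequalities, $u-\bar u\in L^2(\Omega)$ and $\bar f-\bar u\in L^2(\R)$. Writing $F_0=\vartheta*\bar u+\vartheta*(\bar f-\bar u)$, we see that $F_0\in\E$, $F_0'\in L^2(\R)$ and $u-F_0\in\E\cap L^2(\Omega)$.

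As a function on $\Omega$, $F_0$ satisfies \eqref{E:F1}. Indeed $\nabla F_0=0$, and $N(\delta F_0')$ at time $t$ is at most $C\sup_{|s-t|\le C}|F_0'(s)|$, which \eqref{E:F0} controls in $L^p$. It also satisfies \eqref{E:F2}: since $\delta$ is bounded,
\[
|\fa(F_0,v)|=\Big|\iint F_0'v\Big|\lesssim\|F_0'\|_{L^p(\R)}\|v\|_{L^{p'}(\Omega)}\lesssim\|f\|_{\Lp}\|Nv\|_{p'} .
\]

Take a smooth partition of unity $\{\chi_i(X)\}$ on $\dr\OO$, subordinate to the patches $\{|x|<1/2\}$ of the charts. View $f_i=\chi_i(f-F_0)$ in the $i$th chart, extended by zero. It is the trace of $\chi_i(u-F_0)$, so $f_i\in\cT\cap L^2$. By \eqref{E:F0}, $\|f_i\|_p+\|f_i\|_{\Lp}\lesssim\|f\|_{\Lp}$.

Now repeat Section \ref{S:ext} with $P=\zeta(r)\,\theta_r*f_i$, where $\zeta$ is smooth, equals $1$ for $r\le1/8$, and vanishes for $r\ge1/4$. The terms of $\cR$ in which $\zeta$ is differentiated live where $r\approx1$. They are bounded by averages of $|f_i|$ over balls of unit size. So they belong to $L^2$, and they add at most $C\|Mf_i\|_p$ to the norms in Lemma \ref{L:LP}. The rest of that section is unchanged.

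The resulting function $F_i$ is supported in $\cK$. It extends by zero to $\Omega$, has trace $f_i$, and satisfies \eqref{E:F1} and \eqref{E:F2}. Then $F=F_0+\sum_iF_i$ has all the required properties. \qed

\appendix
\section{Solvability of the Dirichlet problem}\label{APP}

We prove Proposition \ref{P:Dir}. Throughout, $g\ge0$ is Lipschitz with compact support, and $U=U_g$.

\subsection{Large exponents}

The argument uses a logarithmic test function, in the manner of Moser \cite{Mo}. We find $\gamma\in(0,1)$ and $K_0$ such that, for all large $s$,
\begin{equation}\label{E:abs}
NU\le(1-\gamma)\Big(M\big((NU)^s\big)^{1/s}+K_0Mg\Big).
\end{equation}
This gives $\|NU\|_{2s}\le(1-\gamma)C^{1/s}\|NU\|_{2s}+C\|g\|_{2s}$, and $\|NU\|_{2s}<\infty$ by Lemma \ref{L:DGNM}(d). For large $s$ the first term can be absorbed, which proves (i).

Fix $z\in\pom$ and $Z\in\Gamma(z)$. Normalize so that the large bracket in \eqref{E:abs} equals $1$ at $z$, and suppose that $U(Z)>1-\gamma$. Choose a chart and a cube $Q\in\cD$ of side $\ell\approx\delta(Z)$ with the following property: the box $\mathcal B$ of height $2\ell$ above $2Q$ lies within distance $C\ell$ of $z$, and is later than $Z$ by at least $\ell^2$. If $K_0$ is large, then $g\le1/2$ on half of $Q$.

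Let $\rho,\varepsilon\in(0,1)$ be small, and put $V=1+\gamma-U$. A point $Y$ with $d(Y,z)\lesssim\ell$ and $\delta(Y)\gtrsim\rho\ell$ lies in the cones over a set of measure $\gtrsim(\rho\ell)^{n+1}$. Hence $U(Y)^s\le C_\rho$, and $V\ge0$ at all such points once $s$ is large. A Harnack chain then gives $V\le C_\rho'V(Z)\le2\gamma C'_\rho$ on $\mathcal B\cap\{r\ge\rho\ell\}$. We set $\gamma=\varepsilon/(2C_\rho')$, so that $0\le V\le\varepsilon$ on that set.

Define $\Phi(U)=\varphi(V/\varepsilon)$, where
\[
\varphi(y)=-\log(1+y)\ \text{ for }y\ge0,\qquad \varphi(y)=-y+\tfrac12y^2\ \text{ for }y\le0 .
\]
Then $\Phi\in C^2$, $\Phi''>0$, and
\[
\Theta=\Big(1+\frac{(U-1-\gamma)^+}\varepsilon\Big)^2,\qquad -\log(1+2/\varepsilon)\le\Phi(U)\le\Theta .
\]
For large $s$ we have $(y-1-\gamma)^+\le\varepsilon y^{s/2}$ for all $y\ge0$. By the normalization, $\int_{CQ}N\Theta\lesssim|Q|$.

Let $\eta_0$ be a standard cutoff, equal to $1$ on the box of height $\ell$ above $Q$ and supported in $\overline{\mathcal B}$. Apply Lemma \ref{L:en} with $h=0$ and $\eta=\eta_0\chi(r_0/r)$, discard the left side, and let $r_0\to0$.
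\begin{itemize}
\item The layer $r\approx r_0$ contributes $\int_{r=0}\eta_0^2\Phi(g)$ to the first term.
\item Its contribution to $\iint\kappa|\nabla\eta||\Phi(U)|$ tends to zero, because $\kappa^2/r$ is integrable on $\mathcal B$.
\item The terms with $\Theta$ are at most $C\int_{CQ}N\Theta$, by Carleson's embedding theorem.
\end{itemize}
We obtain
\[
-\int_{r=0}\eta_0^2\Phi(g)\le C|Q|+\frac C\ell\iint_{\mathcal B}|\Phi(U)| .
\]
On $\mathcal B$ we have $|\Phi(U)|\le1$ where $r\ge\rho\ell$, and $|\Phi(U)|\le\Theta+\log(1+2/\varepsilon)$ everywhere. On the boundary, $\Phi(g)\le N\Theta$ everywhere, and $\Phi(g)\le-\log(1+1/(2\varepsilon))$ on half of $Q$. Therefore
\[
\log\Big(1+\frac1{2\varepsilon}\Big)\le C+C\rho\log\Big(1+\frac2\varepsilon\Big),
\]
with $C$ independent of $\rho$, $\varepsilon$ and $s$. This is false if first $\rho$ and then $\varepsilon$ are chosen small. Hence $U(Z)\le1-\gamma$, which is \eqref{E:abs}. \qed

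\subsection{Regularity implies Dirichlet}

As in \cite{KP93,DD}, we derive a reverse H\"older inequality for parabolic measure. Assume $(R)_p$ and let $q=p'$. We first show that
\begin{equation}\label{E:pt}
U\lesssim\delta^{-(n+1)/q}\|g\|_q .
\end{equation}

Fix a Whitney cube $W$ and write $\ell=\ell_W$. Let $\varphi$ be $\varphi_W$ translated back in time by $C\ell^2$, so that its support precedes $2W$. Let $u\ge0$ solve $\LL u=0$ with datum $\varphi$. By \eqref{E:barrier} for $\LL$ and Harnack's inequality, $u\gtrsim1$ on $2W$. By $(R)_p$, $\|\Nt(\nabla u)\|_p\lesssim\ell^{-1+(n+1)/p}$.

Let $\vartheta(t)$ rise linearly from $0$ to $1$ over the time interval of $2W$ and be constant elsewhere. Then $\vartheta u$ has zero trace and $-\LL(\vartheta u)=\vartheta'u$. Let $G\ge0$ be a compactly supported Lipschitz extension of $g$, and put $G_\varepsilon=\chi(\delta/\varepsilon)G$. Test the equation for $\vartheta u$ with $U-G_\varepsilon$, and the equation for $U$ with $\vartheta u$. By Lemma \ref{L:DGNM}(d) only a bounded time interval is involved, and we get
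\[
\iint\vartheta'u\,(U-G_\varepsilon)=\iint\vartheta\,\big(u\,\dr_tG_\varepsilon-A\nabla u\cdot\nabla G_\varepsilon\big).
\]
As $\varepsilon\to0$, the only term with $G_\varepsilon$ that survives is the one in which $\nabla$ falls on $\chi(\delta/\varepsilon)$. Hence
\[
\ell^{-2}\iint_{2W}U\lesssim\limsup_{\varepsilon\to0}\frac1\varepsilon\iint_{\varepsilon<\delta<2\varepsilon}|\nabla u|\,G\lesssim\int g\,\Nt(\nabla u)\lesssim\ell^{-1+(n+1)/p}\|g\|_q .
\]
Lemma \ref{L:DGNM}(a) now gives \eqref{E:pt}.

By \eqref{E:MP} and \eqref{E:pt}, $U_g(Z)=\int g\,k^Z$ for some $k^Z\ge0$ in $L^p(\pom)$ with $\int k^Z\le1$. Suppose that $\supp g\subset\Delta=\Delta_\rho(z')$, and let $Y\in\Omega\setminus B_{2\rho}(z')$. Extended by zero, $U$ is a subsolution in $B_\rho(Y)$. For $0<b<1$ we have $\fint_{B_\rho(Y)}\delta^{-b}\1_\Omega\lesssim\rho^{-b}$. So \eqref{E:pt} and Lemma \ref{L:DGNM}(a) with a small exponent give $U(Y)\lesssim\rho^{-(n+1)/q}\|g\|_q$.

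By Lemma \ref{L:DGNM}(c), if $K$ is large, a bump $\1_{K\Delta}\le\varphi\le\1_{2K\Delta}$ has $U_\varphi\ge1/2$ on $B_{3\rho}(z')\cap\Omega$. The maximum principle in $\Omega\setminus B_{2\rho}(z')$ then yields $U\lesssim\rho^{-(n+1)/q}\|g\|_q\,U_\varphi$ on that set. Take the supremum over $g$ and use $\sigma(\Delta)\lesssim\rho^{n+1}$:
\begin{equation}\label{E:RH}
\Big(\fint_\Delta(k^Z)^p\Big)^{1/p}\lesssim\fint_{2K\Delta}k^Z\qquad\text{whenever }d(Z,z')\ge2\rho .
\end{equation}

Gehring's lemma on doubling spaces \cite{ZG} says that such an inequality, if it holds on all balls inside a fixed dilate of a given ball, holds on that ball with a larger exponent and larger constants. So \eqref{E:RH} holds with some $p_1>p$ and some $K'$ in place of $p$ and $2K$, whenever $\rho\le c\,d(Z,z')$. The constants do not depend on $Z$.

Decreasing $c$ if necessary, cover $\pom$ by balls $\Delta_j=\Delta_{\rho_j}(z_j)$ with $\rho_j=c\,d(Z,z_j)$, so that the $K'\Delta_j$ have bounded overlap. Let $s=p_1'<q$. If $Z\in\Gamma(z)$, then $d(z,z_j)\lesssim\rho_j$. So for any $g$, H\"older's inequality gives
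\[
U_g(Z)\lesssim\sum_j\Big(\fint_{\Delta_j}g^s\Big)^{1/s}\int_{K'\Delta_j}k^Z\lesssim M(g^s)(z)^{1/s}.
\]
Thus the adjoint Dirichlet problem is solvable for every exponent greater than $s$, which is (ii). \qed

\end{document}
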